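\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\title{A Spin Sum Rule for Radiative Rare $B$ Decays\\
       into Higher $K$-Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive a sum rule which relates the decays $B\to K^{**}\gamma$, for
final states of every spin $J$, to the elastic form factor of the
$B$-meson. It needs neither a heavy $s$-quark nor a wave function
model, and apart from hard gluon corrections it holds to all orders in
$1/m_b$. Its first moment fixes the average of
$(J-1)(J+2)\,m_{K^{**}}^2/E_\gamma^2$, for which we also calculate the
$O(\alpha_s)$ correction. For a static $s$-quark we obtain the total
rate into each type of spin doublet from the elastic Isgur-Wise
function alone. In this limit the $K_2^*(1430)$ and its radial
excitations together receive at most $22.6\%$ of the inclusive rate,
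whatever the wave functions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The large mass of the $b$-quark makes inclusive $B$ decays calculable
by an operator product expansion (OPE)~\cite{OPE}. For
$B\to X_s\gamma$ with $E_\gamma>1.6$~GeV the predicted branching ratio
is now $(3.54\pm0.14)\times10^{-4}$, and the measured one is
$(3.49\pm0.19)\times10^{-4}$~\cite{Mis26}. The same expansion gives
moments of the hadronic mass. In its usual form it does not tell us how
the rate is shared among final states of different spin.

This question was addressed by Ali, Ohl, and Mannel~\cite{AOM}. They
treated the $s$-quark as static and took the inelastic Isgur-Wise
functions from a quark model. They found $17$--$37\%$ of the inclusive
rate in the $K_2^*(1430)$. Veseli and Olsson~\cite{VO} corrected the
relation between wave function overlaps and form factors and obtained
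$(6.2\pm2.9)\%$. Later calculations dropped the static $s$-quark in
favor of relativistic quark models~\cite{QM} or light-cone sum
rules~\cite{LCSR}. Hatanaka and Yang~\cite{HY} reached $J=5$ by
combining the large energy limit with model wave functions. All of
these calculations need a wave function or other nonperturbative input
for each resonance.

Model independent relations are known when both quarks are static. They
are the sum rules of Bjorken~\cite{Bj} and Uraltsev~\cite{Ur}, which
Le~Yaouanc, Oliver, and Raynal extended to all spins and interpreted in
terms of the Lorentz group~\cite{LOR02,LOR14}. Their perturbative
corrections were studied in~\cite{Dor}. Since they rest on the spin
symmetry of the final quark, they do not apply to the physical
$K$ system.

In this paper we remove that restriction. Our main result is the sum
rule~(\ref{master}), valid for any value of $m_s$. For a final state of
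mass $M$ and spin $J$, recoiling against a photon of energy $E$, its
first moment reads
\begin{equation}
\label{headline}
 \left\langle (J-1)(J+2)\,\frac{M^2}{2E^2}\right\rangle_{E>E_0}
 =\rho_B^2-\frac{4\alpha_s}{3\pi}\,H\!\left(1-\frac{2E_0}{m_b}\right).
\end{equation}
The average is taken with the weight $d\Gamma/E^3$, and $\rho_B^2$ is
the slope of the elastic form factor of the $B$-meson. The function $H$
is given for $m_s=0$ in~(\ref{H}). We know of no earlier model
independent relation for the spin content of an inclusive heavy to
light decay.

We keep only the operator ${\cal O}_7$, as in~\cite{AOM}, and we assume
quark-hadron duality for integrals over the hadronic mass, as in any
inclusive calculation. The use of a non-forward amplitude is taken
from~\cite{Ur}. The sum rule is of the fixed momentum transfer type
found in current algebra by Fubini and by Dashen and
Gell-Mann~\cite{FDG}. Its first moment is a relative of the
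Cabibbo-Radicati relation, which has been applied to the light
constituents of heavy mesons~\cite{CR}.

Section~\ref{sec:pw} sets up the partial wave expansion. We derive the
sum rule in section~\ref{sec:sr} and the gluon correction in
section~\ref{sec:as}. In section~\ref{sec:est} we work out the
consequences for a static and for a light $s$-quark and compare them
with the earlier estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial Wave Representation of the Final States}
\label{sec:pw}

We start from
\begin{equation}
 H_{eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\,C_7{\cal O}_7,\qquad
 {\cal O}_7=\frac{e}{16\pi^2}\,
 \bar s\sigma^{\mu\nu}(m_bP_R+m_sP_L)b\,F_{\mu\nu}.
\end{equation}
The two terms produce photons of opposite helicity and are related by
parity, so it suffices to study the first. We use massless spinors with
$\slashed q=|q\rangle[q|+|q]\langle q|$, $P_R|q\rangle=|q\rangle$ and
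$\langle qk\rangle[kq]=2q\cdot k$. For a photon of momentum $q$ the
matrix $\sigma^{\mu\nu}q_\mu\epsilon^*_\nu P_R$ is a constant times
$|q\rangle\langle q|$. The hadronic current is therefore
\begin{equation}
 {\cal J}_q=\bar s|q\rangle\langle q|b,\qquad
 {\cal J}_q^\dagger=\bar b|q][q|s .
\end{equation}

Let $X$ be a final state of mass $M$ and spin $J$. It may be a
resonance or a partial wave of the continuum, and sums over $X$ include
the phase space integrals. The photon energy in the $B$ rest frame is
$E=(m_B^2-M^2)/2m_B$. We define the strength
\begin{equation}
 f_X=\frac{2}{(m_B^2-M^2)^2}\sum_{\rm spins}
     |\langle X|{\cal J}_q|B\rangle|^2 ,
\end{equation}
which equals one for the decay of a free unpolarized quark. The rate is
\begin{equation}
\label{rate}
 \Gamma(B\to X\gamma)=\frac{\alpha G_F^2}{32\pi^4}
 |V_{tb}V_{ts}^*C_7|^2\,(m_b^2+m_s^2)\,(2E)^3f_X .
\end{equation}
Thus $f_X$ is measured by $\Gamma/E^3$.

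In the rest frame of $X$ the $B$-meson and the photon have the same
three-momentum, of magnitude $m_Br$, and the $B$-meson has the Lorentz
factor $w$, where
\begin{equation}
 r=\frac EM,\qquad w=\sqrt{1+r^2}=\frac{m_B^2+M^2}{2m_BM}.
\end{equation}
Since the $B$-meson is spinless, $X$ has angular momentum $+1$ along
$\vec q$. We now rotate $p=m_Bv$, $q$ and the photon spinors through an
angle $\theta$ about an axis perpendicular to $\vec q$. This gives
momenta $p'=m_Bv'$ and $q'$ with $p'-q'=p-q$ and
\begin{equation}
\label{u}
 u\equiv v\cdot v'-1=r^2(1-\cos\theta).
\end{equation}
The product of the original amplitude and the conjugate of the rotated
one, summed over the spin states of $X$, is proportional to
\begin{equation}
 d^J_{11}(\theta)=\cos^2\frac\theta2\;P^{(0,2)}_{J-1}(\cos\theta),
\end{equation}
where $P^{(\alpha,\beta)}_k$ is a Jacobi polynomial.

The factor $\cos^2(\theta/2)$ can be absorbed by means of the complex
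vector $n^\mu=\frac12\langle q|\gamma^\mu|q']$. It satisfies
\begin{equation}
\label{n}
\begin{gathered}
 n^2=n\cdot q=n\cdot q'=0,\qquad |q']\langle q|=\slashed nP_R,\\
 2n\cdot p=2n\cdot p'=(m_B^2-M^2)\cos\frac\theta2 .
\end{gathered}
\end{equation}
We then have, from rotational invariance alone,
\begin{equation}
\label{pw}
 \sum_{\rm spins}\langle B(p')|{\cal J}^\dagger_{q'}|X\rangle
 \langle X|{\cal J}_q|B(p)\rangle
 =2(n\cdot p)^2\,f_X\,P^{(0,2)}_{J-1}\!\left(1-\frac{u}{r^2}\right).
\end{equation}

Later we shall need the effect of the same rotation on the light
degrees of freedom of the $B$-meson. In the heavy quark limit their
overlap is $\xi(v\cdot v')\,\bar U(v')U(v)$~\cite{Falk,LOR14}. Here
$\xi$ is the Isgur-Wise function, with slope $\rho^2=-\xi'(1)$, and $U$
is a Dirac spinor with $\bar UU=1$. For the states $|\pm\rangle$ of
helicity $\pm\frac12$ this gives
\begin{equation}
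\label{cloud}
 \langle\pm|e^{-i\theta J_y}|\pm\rangle=\xi(1+u)\cos\frac\theta2,\qquad
 \langle-|e^{-i\theta J_y}|+\rangle=w\,\xi(1+u)\sin\frac\theta2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum Rule for Radiative Decays into States of Any Spin}
\label{sec:sr}

Consider the non-forward amplitude
\begin{equation}
\label{T}
 T=i\int d^4x\,e^{iq\cdot x}\langle B(p')|
 {\rm T}\,{\cal J}^\dagger_{q'}(0){\cal J}_q(x)|B(p)\rangle
 \equiv2(n\cdot p)^2A(M^2,u),
\end{equation}
with $M^2=(p-q)^2$. By~(\ref{pw}), each state contributes
$f_XP^{(0,2)}_{J_X-1}(1-u/r_X^2)/(M_X^2-M^2)$ to $A$. We impose a cut
$E>E_0$, or equivalently $M<M_0$. We also take
$0\le u\le2E_0^2/M_0^2$, so that $\theta$ is a physical angle for all
the states retained. Then
\begin{equation}
\label{contour}
 \sum_{E_X>E_0}f_XP^{(0,2)}_{J_X-1}\!\left(1-\frac u{r_X^2}\right)
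 =-\frac1{2\pi i}\oint dM^2\,A(M^2,u),
\end{equation}
where the contour encloses the spectrum up to $M_0^2$. Duality allows
us to evaluate this integral with the OPE, provided that $E_0$ lies
well below the partonic energy $E_*=(m_b^2-m_s^2)/2m_b$.

Without hard gluons the OPE is generated by the $s$-quark propagator in
the soft gluon field,
\begin{equation}
\label{ope}
 T=-\langle B(p')|\,\bar b|q']\;G\;\langle q|b\,|B(p)\rangle,\qquad
 G=[q'|(\slashed\Pi+m_s)\frac1{\slashed\Pi^2-m_s^2}|q\rangle ,
\end{equation}
where $\Pi=iD-q$. The contraction of the $b$ fields has no singularity
in the decay region and does not contribute to~(\ref{contour}). One
writes $iD=m_bv+\pi$ and expands in $\pi$. Every denominator is then a
power of
\begin{equation}
 (m_bv-q)^2-m_s^2=2m_b(E_*-E),
\end{equation}
which is linear in $M^2$. At each order $A$ is thus a rational function
of $M^2$ whose only pole lies inside the contour. It follows
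that~(\ref{contour}) equals the coefficient of $-1/M^2$ in $A$ at large
$M^2$.

To find this coefficient we use a complex shift of the kind introduced
in~\cite{BCFW},
\begin{equation}
 |q]\to|q]+c\,|q'],\qquad |q'\rangle\to|q'\rangle+c\,|q\rangle .
\end{equation}
It sends $q\to q+cn$ and $q'\to q'+cn$, and keeps both photons on
shell. The currents in~(\ref{T}) contain only $|q\rangle$ and $|q']$,
so they do not change. Neither do $n$, $p$, $p'$ and $u$, while
\begin{equation}
 M^2\to M^2-2c\,n\cdot p .
\end{equation}
Each term of the OPE is rational in the spinors. The relation
$T=2(n\cdot p)^2A(M^2,u)$ therefore continues from real momenta to the
shifted ones.

Using~(\ref{n}) and $[q'|\slashed n=0$ we find
\begin{equation}
 G(c)=[q'|(\slashed\Pi+m_s)\,
 \frac1{\slashed\Pi^2-m_s^2-2c\,(m_b\,n\cdot v+n\cdot\pi)}\,|q\rangle ,
\end{equation}
where $\Pi$ is the unshifted operator. Each term in the expansion in
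$\pi$ falls at least like $1/c$. The terms which fall exactly like
$1/c$ involve only the coefficient of $c$ in the denominator, and this
is a unit matrix in Dirac space. In the numerator we may then use
$[q'|q\rangle=0$ and
$[q'|\slashed\Pi|q\rangle=2(m_b\,n\cdot v+n\cdot\pi)$. Hence
\begin{equation}
 \lim_{c\to\infty}c\,G(c)=-(m_b\,n\cdot v+n\cdot\pi)
 \sum_{k\ge0}\frac{(-n\cdot\pi)^k}{(m_b\,n\cdot v)^{k+1}}=-1
\end{equation}
order by order in $\pi$. Both $m_s$ and the gluon field have dropped
out.

The operator which remains in~(\ref{ope}) is the local current
$\bar b\slashed nP_Rb$. Its axial part has no matrix element between
two pseudoscalars. Its vector part defines the elastic form factor,
\begin{equation}
 \langle B(p')|\bar b\gamma^\mu b|B(p)\rangle=F(v\cdot v')\,(p+p')^\mu,
 \qquad F(1)=1,\qquad \rho_B^2=-F'(1),
\end{equation}
which reduces to $\xi$ in the heavy quark limit. We obtain
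$T\to F\,n\cdot p/c$, that is $A\to-F/M^2$, and arrive at
\begin{equation}
\label{master}
 \boxed{\;\sum_{E_X>E_0} f_X\;
 P^{(0,2)}_{J_X-1}\!\left(1-u\,\frac{M_X^2}{E_X^2}\right)=F(1+u).\;}
\end{equation}
This holds at order $\alpha_s^0$ in the coefficient functions, for any
$m_s$ and to all orders in $1/m_b$.

We expand in $u$ with the help of
$P^{(0,2)}_{J-1}(1-2y)={}_2F_1(1-J,J+2;1;y)$. For every $k\ge0$ this
gives
\begin{equation}
\label{moments}
 \sum_Xf_X\left(\frac{M_X^2}{2E_X^2}\right)^{k}
 \prod_{i=1}^k(J_X-i)(J_X+1+i)=(-1)^k\,k!\,F^{(k)}(1).
\end{equation}
All terms are non-negative, and only spins $J>k$ contribute. The first
two relations are
\begin{equation}
\label{first}
 \sum_Xf_X=1,\qquad \sum_Xf_X\kappa_X=\rho_B^2,\qquad
 \kappa\equiv(J-1)(J+2)\frac{M^2}{2E^2}.
\end{equation}

Both can be checked against known results. The first says that the
$E^{-3}$ moment of the photon spectrum has no power corrections. With
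$x=2E/m_b$ and $m_s=0$ the $1/m_b^2$ terms are~\cite{FLS}
\begin{equation}
 \frac{\delta\Gamma}\Gamma=\frac{\lambda_1-9\lambda_2}{2m_b^2},\qquad
 \overline{x-1}=-\frac{\lambda_1+3\lambda_2}{2m_b^2},\qquad
 \overline{(x-1)^2}=-\frac{\lambda_1}{3m_b^2},
\end{equation}
where the bar is the average over the spectrum. The combination
$\delta\Gamma/\Gamma-3\,\overline{x-1}+6\,\overline{(x-1)^2}$ does
vanish.

For the second, take a static $s$-quark and $w\to1$. Only the $2^+$
states survive, with $f=3(w-1)|\tau_{3/2}(1)|^2$ and $\kappa=1/(w-1)$.
We recover $\rho^2=3\sum|\tau_{3/2}(1)|^2$, a combination of the Bjorken
and Uraltsev sum rules~\cite{Bj,Ur}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon Correction to the First Moment}
\label{sec:as}

Let $\langle\kappa\rangle=\sum f_X\kappa_X/\sum f_X$, with both sums
restricted to $E_X>E_0$. This is minus the logarithmic derivative of
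the left side of~(\ref{master}) at $u=0$. We calculate its
$O(\alpha_s)$ correction for $m_s=0$ and at leading order in $1/m_b$.
To this accuracy the OPE is the amplitude for an on-shell $b$-quark
multiplied by the overlap~(\ref{cloud}). Virtual corrections multiply
the single helicity amplitude of $b\to s\gamma$ by a constant and cancel
in the ratio. Only $b\to sg\gamma$ is needed.

We denote the gluon momentum by $k$ and put $|b\rangle=P_Ru_b$. With the
$s$-quark momentum as reference vector of the gluon polarization, the
two diagrams add up to
\begin{equation}
 {\cal M}_1=\frac{\sqrt2\,\langle sq\rangle^2[qk]\langle qb\rangle}
                 {\langle sk\rangle\;2p\cdot k},\qquad
 {\cal M}_2=\frac{\sqrt2\,\langle qk\rangle
   \left(m_b^2\langle qb\rangle+\langle qs\rangle[sk]\langle kb\rangle\right)}
                 {[ks]\;2p\cdot k}
\end{equation}
for the two gluon helicities, up to phases and the factor $g_sT^a$.

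Let $z=M^2/m_b^2=1-x$ and $K=m_b^2(1-z)$. Let $\vartheta$ be the angle
between gluon and photon in the $sg$ rest frame, and put
$a=\sin^2(\vartheta/2)$, $\bar a=1-a$ and $\Delta=a+z\bar a$. Then
\begin{equation}
 2p\cdot k=m_b^2\Delta,\quad \langle qk\rangle=\sqrt{Ka},\quad
 \langle qs\rangle=\sqrt{K\bar a},\quad \langle ks\rangle=[sk]=M .
\end{equation}
For the two helicities of the $b$-quark the pair
$(\langle qb\rangle,\langle kb\rangle)$ equals $(\sqrt K,M\sqrt{\bar a})$
and $(0,-m_b\sqrt a)$. We label the amplitudes by the angular momenta
$(\mu,\lambda)$ of the $sg$ system along the photon and the gluon. In
units of $\sqrt2K/M$ the three non-zero ones are
\begin{equation}
 \psi_1=\frac{(1-z)\bar a\sqrt a}{\Delta},\qquad
 \psi_2=\frac{(1+z\bar a)\sqrt a}{\Delta},\qquad
 \psi_3=\frac{a\sqrt{z\bar a}}{\Delta},
\end{equation}
with $(\mu,\lambda)=(\frac12,\frac32)$, $(\frac12,-\frac12)$ and
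$(\frac32,-\frac12)$. Including two body phase space, and with
$C_F=4/3$, we have
\begin{equation}
\label{df}
 df=\frac{\alpha_sC_F}{2\pi}\,\frac{dz}{z}\int_0^1da\,
    (\psi_1^2+\psi_2^2+\psi_3^2).
\end{equation}
Multiplication by $x^3$ gives the known photon spectrum~\cite{AG}.

The complete final state $\Psi$ has $J_z=1$. In it $\psi_{1,2}$ are
paired with the light state $|+\rangle$ and $\psi_3$ with $|-\rangle$.
On such a state $(J-1)(J+2)=J_-J_+$, so we need the norm of $J_+\Psi$.
For the light degrees of freedom, the expansion of~(\ref{cloud}) in
$\theta$ gives
\begin{equation}
 \|J_+|+\rangle\|^2=2r^2\rho^2,\qquad
 \|J_+|-\rangle\|^2=2r^2\rho^2+1,\qquad
 \langle+|J_+|-\rangle=w,
\end{equation}
where now $r=(1-z)/2\sqrt z$ and $w=(1+z)/2\sqrt z$. On the $sg$ system
the raising operator acts as it does on Wigner functions,
\begin{equation}
 j_+\psi=a^{(\mu-\lambda+1)/2}\,\bar a^{(\mu+\lambda+1)/2}\,
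 \frac{\partial}{\partial a}
 \left[a^{(\lambda-\mu)/2}\,\bar a^{-(\mu+\lambda)/2}\,\psi\right],
\end{equation}
so that
\begin{equation}
 j_+\psi_1=\frac{z(1-z)\bar a^{3/2}}{\Delta^2},\quad
 j_+\psi_2=-\frac{a\sqrt{\bar a}}{\Delta^2},\quad
 j_+\psi_3=-\frac{\sqrt z\,(1-z)\,a^{3/2}\bar a}{\Delta^2}.
\end{equation}
The sign of $\psi_3$ relative to $\psi_2$ includes the phase convention
for the $B$ spin state. It is fixed at $z=1$, where the $B$-meson is at
rest and the current can only produce $J=1$. This requires
$j_+\psi_2+\psi_3=0$, which holds for all $a$ with the signs above.

Collecting the terms, we find
\begin{equation}
\label{norm}
\begin{split}
 \|J_+\Psi\|^2-2r^2\rho^2\|\Psi\|^2
 &=\int_0^1da\Big[\sum_i(j_+\psi_i)^2+\psi_3^2+2w\,\psi_3\,j_+\psi_2\Big]\\
 &=(1-z)^2\,h(z).
\end{split}
\end{equation}
The identity $1-(1+z)\Delta+z\Delta^2=(1-z)^2\bar a(1+z\bar a)$ brings
$h$ into the form
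\begin{equation}
\begin{split}
 h(z)&=\int_0^1da\,\frac{z^2\bar a^3+(1+z)a^2\bar a^2}{\Delta^4}\\
 &=\frac{4+13z+40z^2-9z^3}{6z(1-z)^4}
   +\frac{2+4z+3z^2-z^3}{(1-z)^5}\ln z .
\end{split}
\end{equation}
We divide~(\ref{norm}) by $2r^2$ and use the measure in~(\ref{df}). The
contribution to $\langle\kappa\rangle-\rho^2$ is then
$(\alpha_sC_F/\pi)\,h(z)\,dz$. Its integral is given by
\begin{equation}
\label{H}
 H(z)=\int_z^\infty dz'\,h(z')
 =-\frac{6-7x+3x^3}{3x^4}\ln z-\frac{12-8x-3x^2}{6x^3},\qquad x=1-z,
\end{equation}
and $H(z)\to-\frac23\ln z-\frac16$ for $z\to0$.

The logarithm is a soft divergence, which we regulate by a gluon mass
$m_g$. In the region $z<z_1\ll1$, collinear emission has the same
$u$-dependence as the lowest order and cancels in the ratio. So do the
eikonal terms which involve the $s$-quark line, by rotational
invariance. The remaining eikonal term is
\begin{equation}
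\begin{split}
 &-g_s^2C_F\int\frac{d^3k}{(2\pi)^32k^0}\,
 \frac{v\cdot v'\;\Theta(z_1m_b-\ell\cdot k)}{(v\cdot k)(v'\cdot k)}\\
 &\qquad=-\frac{\alpha_sC_F}{\pi}\,(1+u)\int_0^1\frac{dy}{V^2}\,
   \ln\frac{z_1m_b\sqrt{V^2}}{m_g}.
\end{split}
\end{equation}
Here $\ell$ is the null vector along the $s$-quark with
$\ell\cdot v=\ell\cdot v'=1$. The vector $V=yv+(1-y)v'$ has
$V^2=1+2y(1-y)u$. The term linear in $u$ contributes
$(\alpha_sC_F/\pi)[\frac23\ln(z_1m_b/m_g)+\frac16]$ to
$\langle\kappa\rangle$. Adding the region $z_1<z<z_0=1-2E_0/m_b$ we get
\begin{equation}
\label{lhs}
 \langle\kappa\rangle=\rho^2+\frac{\alpha_sC_F}\pi
 \left[\frac23\ln\frac{m_b}{m_g}-H(z_0)\right].
\end{equation}

We must compare this with $F$, calculated with the same regulator. To
the order needed, the Dirac and Pauli form factors of the $b$-quark
are~\cite{BLP}
\begin{equation}
 F_1=1-\frac{2\alpha_sC_F}{3\pi}\,u
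       \left(\ln\frac{m_b}{m_g}-\frac38\right),\qquad
 F_2=\frac{\alpha_sC_F}{2\pi}.
\end{equation}
The Gordon identity and the trace formalism give $F=\xi\,(F_1-uF_2/2)$.
Hence
\begin{equation}
\label{rhs}
 \rho_B^2=\rho^2+\frac{2\alpha_sC_F}{3\pi}\ln\frac{m_b}{m_g}.
\end{equation}
Subtracting~(\ref{rhs}) from~(\ref{lhs}) yields~(\ref{headline}). The
neglected terms are of order $\alpha_s^2$, or of order $\alpha_s$ times
powers of $\Lambda_{QCD}/(m_b-2E_0)$.

Not only the gluon mass but also all constants have cancelled. The whole
correction is the part of the integral of $h$ which lies beyond the
cut. This is what one expects of a fixed momentum transfer sum rule,
and it checks the calculation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates from the Elastic Isgur-Wise Function}
\label{sec:est}

\subsection*{Static $s$-quark}

We first adopt the limit used in~\cite{AOM,VO}, without hard gluons.
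All final states then have the same $w$, and $f_X$ equals the fraction
$R_X$ of the inclusive rate. The sum rule can be inverted by
orthogonality. With the help of~(\ref{cloud}) we can also separate the
doublets, which amounts to a partial wave projection of the static sum
rules of~\cite{LOR02}.

Let $p_j^\pm$ be the total fraction going into doublets with light spin
$j$ and parity $(-1)^{j\pm1/2}$. Reflection in the plane of the rotation
shows that such a doublet is reached from $|+\rangle$ and from
$|-\rangle$ with amplitudes of relative sign $\pm$. We insert a complete
set of states into~(\ref{cloud}). The two left sides become
$\sum_j(p_j^++p_j^-)\,d^j_{1/2,1/2}$ and
$\sum_j(p_j^+-p_j^-)\,d^j_{-1/2,1/2}$. With $y=\sin^2(\theta/2)$,
orthogonality gives
\begin{equation}
\label{pj}
\begin{split}
 p_j^\pm=\left(j+\tfrac12\right)\int_0^1dy\;\xi(1+2r^2y)
 \Big[&(1-y)P^{(0,1)}_{j-1/2}(1-2y)\\
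      &\pm w\,y\,P^{(1,0)}_{j-1/2}(1-2y)\Big].
\end{split}
\end{equation}
The $s$-quark and the light degrees of freedom each carry $J_z=\frac12$.
The Clebsch-Gordan coefficients therefore divide $p_j^\pm$ between
$J=j+\frac12$ and $J=j-\frac12$ in the ratio $(2j+3):(2j-1)$. For
$j=\frac32$ this is the factor of three of~\cite{AOM}.

The $K_2^*(1430)$ has $w=1.99$, and from now on we put $w=2$. The total
fraction going into $2^+$ states with $j=\frac32$ is
\begin{equation}
\label{R2}
 R_2=\frac34\,p^+_{3/2}=\frac32\int_0^1dy\,(1-3y^2)\,\xi(1+6y).
\end{equation}
This can be bounded without knowing $\xi$. It is shown in~\cite{LOR14},
eqs.~(49), (51) and~(63), that every Isgur-Wise function has the form
$\xi=\int d\omega(\nu)\,\xi_\nu$ with a probability measure $\omega$ on
the real line, where
\begin{equation}
\label{rep}
 \xi_\nu(\cosh\tau)=-\frac1{(\nu^2+\frac14)\sinh\tau}\,\frac d{d\tau}
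 \frac{\cos\nu\tau}{\cosh(\tau/2)},\qquad
 \rho^2=\frac34+\frac13\int d\omega\,\nu^2 .
\end{equation}
We insert $\xi_\nu$ into~(\ref{R2}) and integrate by parts. With
$\eta=\ln(2+\sqrt3)$ the result is
\begin{equation}
\begin{split}
 R_2(\nu)&=\frac1{4\nu^2+1}\left[1+\cos2\nu\eta-\frac16\int_0^{2\eta}
 d\tau\left(\sinh\frac{3\tau}2-3\sinh\frac\tau2\right)\cos\nu\tau\right]\\
 &=\frac29\left(1+\frac{4\nu^2}9\right)g(\nu)^2,
\end{split}
\end{equation}
where
\begin{equation}
\label{g}
\begin{split}
 g(\nu)&=\frac38\,
 \frac{6\sqrt3\,\nu\sin\nu\eta+(\frac32-6\nu^2)\cos\nu\eta}
      {(\nu^2+\frac14)(\nu^2+\frac94)}\\
 &=\frac{3\sqrt2}8\int_{-\eta}^\eta d\sigma\,
   (2-\cosh\sigma)\cosh\frac\sigma2\,\cos\nu\sigma .
\end{split}
\end{equation}

Put $t=\nu^2$ and $Q=(1+4t/9)\,g^2$. The first line of~(\ref{g}) has
the expansion $g=1-0.18748\,t+0.01211\,t^2-\dots$. The second line
shows that $g$ is an average of $\cos\nu\sigma$ with a positive weight.
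The Taylor inequalities for the cosine then give
\begin{equation}
 1-\tfrac3{16}\,t\le g\le1-0.187\,t+0.0122\,t^2 .
\end{equation}
For $t\le2$ this implies $0<g\le e^{-0.187t}$, and so
$Q\le(1+4t/9)e^{-0.374t}<1.015$. For $t\ge2$ we apply the
Cauchy-Schwarz inequality to the numerator in~(\ref{g}). Its square is
at most $108t+(\frac32-6t)^2<36(t+\frac14)(t+\frac94)$, and so
$Q\le9/(4t+1)\le1$.

For a lower bound, note that for $t\le16/3$
\begin{equation}
 Q-1+0.21\,t\;\ge\;
 t\left(0.21+\frac5{72}-\frac{101}{768}\,t+\frac{t^2}{64}\right)\ge0,
\end{equation}
since the quadratic has no real root. For larger $t$ the inequality
$Q\ge1-0.21\,t$ holds because its right side is negative. Averaging
over $\nu$ we obtain
\begin{equation}
\label{window}
 \frac29\left[1-0.63\left(\rho^2-\frac34\right)\right]\le R_2<0.226 .
\end{equation}
The upper limit is within $2\%$ of the best possible one, because
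$\xi_0$ gives $R_2=2/9$. For $\rho^2\le5/4$ the lower limit exceeds
$15\%$.

Table~\ref{tab:results} shows the fractions~(\ref{pj}) for
$\xi(w)=[2/(w+1)]^{2\rho^2}$, which is of the
form~(\ref{rep})~\cite{LOR14}. For the two slopes chosen the integrals
are rational numbers. For instance $R_2=7/36$ at $\rho^2=5/4$.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|c|c|l|r|r|c|r|}
\hline
 $J^P$ & $j$ & Lowest states & $\rho^2=\frac34$ & $\rho^2=\frac54$
       & Ref.~\cite{AOM} & Ref.~\cite{VO}\\
\hline\hline
 $1^-$ & $1/2$ & $K^*(892)$, $K^*(1410)$ & 44.4 & 24.1 & 10.7 -- 22.8 & 20.9\\
 $1^+$ & $1/2$ & $K_1(1270)$   & 0    & 5.6  & 4.5 -- 10.1  & 4.3\\
 $1^+$ & $3/2$ & $K_1(1400)$   & 7.4  & 6.5  & 6.0 -- 13.0  & 2.1\\
 $2^+$ & $3/2$ & $K_2^*(1430)$ & 22.2 & 19.4 & 17.3 -- 37.1 & 6.2\\
 $1^-$ & $3/2$ & $K^*(1680)$   & 0    & 0.9  & 1.1 -- 1.5   & 0.5\\
 $2^-$ & $3/2$ & $K_2(1580)$   & 0    & 2.8  & 4.5 -- 6.4   & 1.7\\
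 $2^-$ & $5/2$ & $K_2(1770)$   & 4.9  & 6.0  & & \\
 $3^-$ & $5/2$ & $K_3^*(1780)$ & 9.9  & 11.9 & & \\
 $2^+,3^+$ & $5/2$ &           & 0    & 1.9  & & \\
 all   & $\ge7/2$ &            & 11.1 & 21.0 & & \\
\hline
\end{tabular}
\end{center}
\caption{Fractions of the inclusive rate in percent for a static
 $s$-quark. Our two columns follow from~(\ref{pj}) at $w=2$ and include
 all states with the given quantum numbers. The last two columns are the
 model estimates for the named states alone, each at its own value of
 $w$. The assignment of states is that of~\cite{AOM}.}
\label{tab:results}
\end{table}

\subsection*{Light $s$-quark}

For a light $s$-quark the ratio $M/E$ varies from state to state. The
sum rule can still be inverted for $m_b\to\infty$. We neglect hard
gluons and choose $\Lambda_{QCD}m_b\ll M_0^2\ll m_b^2$. At fixed $u$
the angle in~(\ref{u}) then tends to zero for all states below the cut.
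By Hilb's formula~\cite{Sz} the Jacobi polynomial approaches the Bessel
function $J_0((J+\frac12)\theta)$, uniformly in $J$.
Thus~(\ref{master}) becomes
\begin{equation}
 \sum_Xf_X\,J_0\big(\zeta_X\sqrt{2u}\big)\to\xi(1+u),\qquad
 \zeta=\left(J+\tfrac12\right)\frac ME .
\end{equation}
The left side is the Fourier transform of a rotationally symmetric
probability distribution in the plane. The right side is continuous,
and it is integrable because~(\ref{rep}) implies $\xi(w)=O(w^{-3/2})$.
By L\'evy's continuity theorem the distribution of $\zeta$ tends to
\begin{equation}
\label{hankel}
 \frac{df}{d\zeta}=\zeta\int_0^\infty du\,
 J_0\big(\zeta\sqrt{2u}\big)\,\xi(1+u).
\end{equation}
For the function used in the table with $\rho^2=5/4$ this is
$\frac43\zeta(1+2\zeta)e^{-2\zeta}$. Since $M^2\sim\Lambda_{QCD}m_b$,
the typical spin grows like $\sqrt{m_b/\Lambda_{QCD}}$. The share of
any fixed set of spins tends to zero.

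At the physical $b$-quark mass the moments~(\ref{moments}) give a lower
bound on the higher spins. The relation for $k=2$ reads
$\sum f\kappa(\kappa-2M^2/E^2)=2F''(1)$. Since $\kappa=0$ for $J=1$, the
Cauchy-Schwarz inequality gives, at order $\alpha_s^0$,
\begin{equation}
\label{lower}
 \sum_{J_X\ge2}f_X\;\ge\;\frac{(\sum f\kappa)^2}{\sum f\kappa^2}
 \;\ge\;\frac{\rho_B^4}{2F''(1)+2\rho_B^2M_0^2/E_0^2}.
\end{equation}
With $F=[2/(w+1)]^{5/2}$ and $E_0=1.9$~GeV the right side is $0.16$.

To evaluate~(\ref{headline}) we take $E_0=1.9$~GeV, $m_b=4.75$~GeV and
$\alpha_s=0.3$. Then $H(0.2)=1.34$ and
\begin{equation}
\label{number}
 \langle\kappa\rangle=\rho_B^2-0.17 .
\end{equation}
The slopes fitted to $B\to D^{(*)}\ell\nu$ are about $1.1$ to
$1.2$~\cite{HFLAV}. They differ from $\rho_B^2$ by radiative and
$1/m_c$ corrections, which we have not evaluated. The numbers which
follow are therefore meant for orientation. With $\rho_B^2\approx1.2$
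we expect $\langle\kappa\rangle\approx1.0$.

We can now compare with the earlier results. The range found
in~\cite{AOM} for the $K_2^*(1430)$ extends to $37\%$.
By~(\ref{window}), everything above $22.6\%$ is incompatible with the
static limit, for any choice of wave functions. The estimate
of~\cite{VO} is allowed, but it requires most of the static $2^+$
strength to lie in higher states.

For the physical $s$-quark we convert fractions of the rate into
normalized strengths by $f\approx R\,(2.3\mbox{ GeV}/E)^3$. The measured
branching ratio of $B^0\to K_2^*(1430)\gamma$ is
$(12.4\pm2.4)\times10^{-6}$, as compiled in~\cite{HY}. This state has
$\kappa=0.68$, so it supplies only about $0.02$ of~(\ref{number}). The
model rates for all the resonances with $2\le J\le5$ in table~V
of~\cite{HY}, including the partner states assumed there, supply about
$0.4$. More than half of the sum rule is thus not accounted for. Either
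these rates are too small, or the remaining resonances and the
continuum carry substantial angular momentum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have shown that the spin content of the final state in
$B\to X_s\gamma$ is tied to the elastic form factor of the $B$-meson.
The sum rule~(\ref{master}) covers all spins, including the continuum,
and uses no wave functions. It holds for a light $s$-quark and receives
no power corrections at order $\alpha_s^0$. For its first moment we
have obtained the $O(\alpha_s)$ term in closed form.

For a static $s$-quark the elastic Isgur-Wise function determines the
total rate into every type of doublet. The $K_2^*(1430)$ and the higher
states with the same quantum numbers then receive less than $22.6\%$ of
the inclusive rate, and more than $15\%$ if $\rho^2\le5/4$. For a light
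$s$-quark the same function gives the limiting spin
distribution~(\ref{hankel}).

These results concern sums over states. For a single resonance they
give only upper limits, and they do not replace a calculation of its
form factor. A precise comparison with data will also need the
operators other than ${\cal O}_7$, and the bound~(\ref{lower}) still
lacks its gluon correction.

Both sides of~(\ref{headline}) can be determined independently. The
slope $\rho_B^2$ is a matrix element of a conserved current between
stable particles and is accessible on the lattice. Every term on the
left is non-negative, so each partial wave identified in an amplitude
analysis of $B\to K\pi\gamma$ or $B\to K\pi\pi\gamma$ accounts for a
definite part of a known total.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
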